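\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,dsfont}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\hM}{\hat{\mathsf{M}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Ww}{\mathds{W}}
\newcommand{\Ru}{\mathtt{R}^{\mathrm{u}}}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\overline{\otimes}}}
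\newcommand{\om}{\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ree}{Re}

\begin{document}

\title[Convolution semigroups and Dirichlet forms: a short proof]{A short proof of the correspondence between quantum convolution semigroups and Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skalski and Viselter showed that symmetric convolution semigroups on a locally compact quantum group correspond bijectively to translation invariant completely Dirichlet forms. We give a short proof of their theorem in full generality. It includes direct proofs of the two main external results behind the original argument: the passage from Markov operators on $L^2$ to maps on the von Neumann algebra, and Daws's description of completely positive multipliers. As by-products, we show that a theorem of Goldstein and Lindsay holds without the hypotheses later added to repair its proof, and we answer a question of Skalski and Viselter on norm convergence to the co-unit.
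\end{abstract}

\maketitle

\section*{Introduction}

A symmetric L\'evy process on a locally compact group $G$ can be encoded in several ways: by its distributions, which form a convolution semigroup of measures; by the Markov semigroups that these induce on $L^\infty(G)$ and $L^2(G)$; or by a translation invariant Dirichlet form \cite{FOT}. All of these objects have noncommutative counterparts. Goldstein and Lindsay \cite{GL} developed Dirichlet forms relative to an arbitrary weight on a von Neumann algebra (for states see also Cipriani \cite{Cip}). Lindsay and Skalski \cite{LS} studied convolution semigroups on the locally compact quantum groups of Kustermans and Vaes \cite{KV1,KV2}. Cipriani, Franz and Kula \cite{CFK} connected the two theories for compact quantum groups, and Skalski and Viselter then obtained the following general result \cite[Theorem 3.4]{SV}.

\begin{thm}[Skalski--Viselter]\label{thm:intro}
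For a locally compact quantum group $\G$ with left Haar weight $\varphi$, the following four classes are in bijective correspondence:
\begin{enumerate}
\item $w^*$-continuous convolution semigroups $(\mu_t)_{t\ge0}$ of contractive positive functionals on $\mathrm{C}_0^{\mathrm u}(\G)$ that are invariant under the unitary antipode;
\item $C_0^*$-semigroups $(T_t)_{t\ge0}$ of normal completely positive contractions on $L^\infty(\G)$ that are KMS-symmetric for $\varphi$ and satisfy $\Delta\circ T_t=(T_t\ot\id)\circ\Delta$;
\item $C_0$-semigroups $(S_t)_{t\ge0}$ of selfadjoint operators on $L^2(\G)$ that are completely Markov for $\varphi$ and lie in $L^\infty(\hat\G)$;
\item completely Dirichlet forms $Q$ for $\varphi$ that are invariant under the unitary group of $L^\infty(\hat\G)'$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} below specifies the bijections. It also contains the remaining assertions of \cite[Theorem 3.4]{SV}, which concern norm continuity and left convolution operators. The version for states is Remark \ref{rem:states}.

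This theorem underlies the characterisations of Property (T) and of the Haagerup Property in \cite[Section 4]{SV}, and it is used in \cite{SV2,Vis}. To our knowledge the original proof is the only one available. It passes from $L^2(\G)$ to $L^\infty(\G)$ by a theorem of Goldstein and Lindsay, whose proof has a gap that is repaired in \cite[Appendix]{SV} under extra hypotheses. To transfer translation invariance, it implements a dense family of left convolution operators with respect to the left Haar weight, which they need not preserve. This requires the modular element, the operator implementing the scaling group and a core theorem for the embeddings into Haagerup's $L^p$-spaces. The functionals $\mu_t$ then come from a theorem of Daws \cite{Daws}, which rests on the representation theorem of Junge, Neufang and Ruan \cite{JNR}, and continuity is handled with the help of \cite{RV}.

Our proof quotes none of these results. It uses the basic structure theory of locally compact quantum groups and the basic properties of the symmetric embedding, both listed in Section \ref{sec:prelim}, together with three observations.

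First, a selfadjoint Markov operator automatically decreases the weight, by duality. This quickly produces the corresponding normal map $T$ on the von Neumann algebra (Proposition \ref{prop:lift}).

Secondly, the GNS- and KMS-implementations of $T$ are conjugate by $\nabla^{1/4}$, where $\nabla$ is the modular operator of $\varphi$, and $\nabla^{it}$ normalises $L^\infty(\hat\G)$. So if one of them lies in $L^\infty(\hat\G)$, both do. For the GNS-implementation this condition is read off from the definition of the dual weight (Lemma \ref{lem:gns} and Theorem \ref{thm:single}).

Thirdly, the Stinespring space of a translation invariant map splits canonically as $E\ot L^2(\G)$, and $E$ carries a representation of $\hat\G$ which is unitary by construction. This proves Daws's theorem (Proposition \ref{prop:daws}). The argument is modelled on the fundamental theorem of Hopf modules \cite{LSw} and uses the principle that `invariants are constant', as does \cite{Daws}. There, however, the map is first extended to $B(L^2(\G))$, and unitarity needs a separate argument. For equivariant Stinespring dilations in a more general setting see \cite[Theorem 2.4]{CDK}.

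Several auxiliary statements below come from \cite{SV,SV2} or are classical; each is credited where it appears and is proved here. The method has two further consequences. The Goldstein--Lindsay theorem holds as originally stated (Remark \ref{rem:GL}), and \cite[Question 2.20]{SV} has a positive answer (Remark \ref{rem:question}).

The paper is arranged as follows. Section \ref{sec:prelim} treats Markov operators on general von Neumann algebras and collects the facts about quantum groups that we need. Section \ref{sec:conv} establishes the correspondence for a single convolution operator, together with a norm estimate. Section \ref{sec:semi} deduces the theorem.

\section{Preliminaries}\label{sec:prelim}

Inner products are linear on the left, $\om_\xi:=\ip{\,\cdot\,\xi}{\xi}$, and `contractive' means `of norm at most $1$'. Functionals on a C$^*$-algebra are extended strictly to its multiplier algebra.

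Let $D$ be an injective positive selfadjoint operator, let $\alpha_t:=D^{it}\cdot D^{-it}$ and let $s>0$. For bounded $x,y$, the equality $y=\alpha_{-is}(x)$ means that $t\mapsto\alpha_t(x)$ extends to a bounded, ultraweakly continuous function on the strip $-s\le\operatorname{Im}z\le0$, analytic in the interior, with value $y$ at $-is$. By \cite[9.24]{SZ},
\begin{equation}\label{eq:analytic}
y=\alpha_{-is}(x)\iff yD^{s}\subseteq D^{s}x .
\end{equation}
In this situation an $\alpha$-invariant von Neumann algebra that contains one of $x,y$ contains both. Indeed, a normal functional annihilating the algebra vanishes along one edge of the strip, hence on all of it.

\subsection{The symmetric embedding}

Let $\varphi$ be a normal semi-finite faithful weight on a von Neumann algebra $\sM$. Put $\cN:=\{x:\varphi(x^*x)<\infty\}$ and $\cM:=\operatorname{span}\cN^*\cN$. Denote by $\Lambda\colon\cN\to H$ the GNS map and by $\sigma,\nabla,J$ the modular objects. The Tomita algebra $\cT$ consists of the entire elements $e$ with $\sigma_z(e)\in\cN\cap\cN^*$ for all $z\in\C$, and $\cT^2$ is the span of products of two of its elements. The space $\Lambda(\cM)$ is a core for $\nabla^{1/2}$, hence for $\nabla^{1/4}$. We write $\cM_{[0,1]}$ for the set of positive contractions in $\cM$, and similarly for other subspaces of $\sM$.

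We fix a net $(e_j)$ of contractions in $\cT$ such that, for each $z\in\C$, the net $(\sigma_z(e_j))$ is bounded and tends to $\one$ $*$-strongly (cf.\ \cite[Lemma 9]{Terp2}). To obtain one, take contractions $f_j\in\cN\cap\cN^*$ tending to $\one$ $*$-strongly and set $e_j:=\pi^{-1/2}\int e^{-t^2}\sigma_t(f_j)\,dt$. Then $\sigma_z(e_j)=\pi^{-1/2}\int e^{-(t-z)^2}\sigma_t(f_j)\,dt$, and $\sigma_t(f_j)\to\one$ $*$-strongly, uniformly for $t$ in compact sets.

The notions in Theorem \ref{thm:intro} are defined by means of Haagerup's $L^p$-spaces \cite{Terp1}. Let $h$ be the density of the weight dual to $\varphi$, so that $\sigma_t=h^{it}\cdot h^{-it}$. One identifies $H$ with $L^2(\sM)$ so that $\Lambda(x)=\overline{xh^{1/2}}$, $J\xi=\xi^*$ and $\ip\xi\eta=\tr(\xi\cdot\eta^*)$. Here the dot is the product of measurable operators. Recall that a measurable operator has no proper measurable extension.

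Put $\cN^{(4)}:=\{c\in\sM:h^{1/4}c^*\in L^4(\sM)\}\supseteq\cN$, and let $\cM^{(2)}$ be the span of $(\cN^{(4)})^*\cN^{(4)}$. The formulas
\[
\ii(c^*d):=(h^{1/4}c^*)\cdot(h^{1/4}d^*)^*\quad(c,d\in\cN^{(4)}),\qquad
\ii^{(1)}(c^*d):=\Lambda(c)^*\cdot\Lambda(d)\quad(c,d\in\cN)
\]
define injective linear maps $\ii\colon\cM^{(2)}\to H$ and $\ii^{(1)}\colon\cM\to L^1(\sM)$ \cite[Section 2]{GL}; the first is denoted by $\ii^{(2)}$ in \cite{GL,SV}. For $a\in\cM$ and $x\in\sM$ set $\beta(a,x):=\tr(\ii^{(1)}(a)\cdot x)$. Then, by definition,
\begin{equation}\label{eq:beta}
\beta(c^*d,x)=\ip{xJ\Lambda(c)}{J\Lambda(d)}\qquad(c,d\in\cN,\ x\in\sM).
\end{equation}
Hence the functionals $\beta(a,\cdot)$ are norm dense in $\sM_*$. For $a\ge0$ the functional $\beta(a,\cdot)$ is positive, and $\beta(a,\one)=\varphi(a)$. We use three facts from \cite{GL}.
\begin{itemize}
\item[(E1)] $\beta(a,b)=\ip{\ii(a)}{\ii(b^*)}=\beta(b,a)$ for $a,b\in\cM$ \cite[Proposition 2.10]{GL}.
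\item[(E2)] $\ii(\cT^2)$ is dense in $H$, and $\beta(b,x^*)=\varphi(x^*\sigma_{-i/2}(b))$ for $b\in\cT^2$ and $x\in\cN$ \cite[Propositions 2.11 and 2.13]{GL}.
\item[(E3)] The convex set $I:=\{\xi\in H:0\le\xi\le h^{1/2}\}$ is closed and equals $\ii(\cM^{(2)}_{[0,1]})$ \cite[Lemma 3.1, Proposition 3.2 and Corollary 3.4]{GL}.
\end{itemize}

After the next lemma the operator $h$ plays no further role. The two statements are \cite[Lemma 1.8 and Corollary 1.11]{SV}, and the computation in part (b) appears in the proof of \cite[Proposition 1.10]{SV}.

\begin{lem}\label{lem:dict}
\textup{(a)} $\ii(a)=\nabla^{1/4}\Lambda(a)$ for all $a\in\cM$.

\textup{(b)} $I$ is the closure of $\ii(\cM_{[0,1]})$.
\end{lem}

\begin{proof}
(a) If $b$ is a product of two elements of $\cT$, then $\ii(b)\supseteq h^{1/4}bh^{1/4}\supseteq\sigma_{-i/4}(b)h^{1/2}$ by \eqref{eq:analytic}. So $\ii(b)=\Lambda(\sigma_{-i/4}(b))=\nabla^{1/4}\Lambda(b)$. For $a\in\cM$, (E1) and (E2) now give
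\[
\ip{\ii(b)}{\ii(a)}=\varphi(a^*\sigma_{-i/2}(b))=\ip{\nabla^{1/2}\Lambda(b)}{\Lambda(a)}=\ip{\ii(b)}{\nabla^{1/4}\Lambda(a)},
\]
and the vectors $\ii(b)$ are total.

(b) Put $g_j:=\sigma_{-i/4}(e_j)$. For $c\in\cN^{(4)}$ we have $ce_j^*\in\cN$, and $h^{1/4}e_jc^*\supseteq g_jh^{1/4}c^*$ by \eqref{eq:analytic}. Thus $h^{1/4}e_jc^*=g_j\cdot(h^{1/4}c^*)$. For $x\in\cM^{(2)}_{[0,1]}$ it follows that $e_jxe_j^*\in\cM_{[0,1]}$ and
\[
\ii(e_jxe_j^*)=g_j\cdot\ii(x)\cdot g_j^*=g_jJg_jJ\,\ii(x)\longrightarrow\ii(x).
\]
Now apply (E3).
\end{proof}

\subsection{Markov operators and Dirichlet forms}

The definitions are those of \cite{GL,SV}. An operator $S\in B(H)$ is \emph{Markov} if $S(I)\subseteq I$. A closed, densely defined quadratic form $Q\colon H\to[0,\infty]$ is \emph{Dirichlet} if $Q\circ P_I\le Q$, where $P_I$ is the nearest-point projection onto $I$. A map $T$ on $\sM$ is \emph{KMS-symmetric} if $\beta(a,Tb)=\beta(b,Ta)$ for all $a,b\in\cM$.

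We say that $S\in B(H)$ \emph{implements} a bounded map $T$ on $\sM$ if $T(\cM)\subseteq\cM$ and $S\ii(a)=\ii(Ta)$ for all $a\in\cM$. Then $S$ is the KMS-implementation of $T$, written $\widetilde T^{(2,\varphi)}$ in \cite{SV}. Clearly $T$ determines $S$, and $S$ determines $T$ if $T$ is normal.

The weight $\Tr_n\ot\varphi$ on $M_n\ot\sM$ has GNS space $L^2(M_n,\Tr_n)\ot H$ and definition ideal $M_n\ot\cM$. Its GNS map and modular operator act entrywise. By Lemma \ref{lem:dict}(a), so does its embedding $\ii$ on $M_n\ot\cM$. We call $S$ \emph{completely Markov} if $\one\ot S$ is Markov for every $n$. We call $Q$ \emph{completely Dirichlet} if $Q^{(n)}\colon(\zeta_{kl})\mapsto\sum_{k,l}Q(\zeta_{kl})$ is Dirichlet for every $n$.

Part (c) of the next lemma is a classical device, see \cite{Lax}.

\begin{lem}\label{lem:impl}
Suppose that $S$ implements $T$.
\begin{enumerate}
\item If $T$ is a completely positive contraction, then $S$ is completely Markov.
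\item If $T$ is positive, then $T$ is KMS-symmetric if and only if $S$ is selfadjoint.
\item If $S$ is selfadjoint, then $\|S\|\le\|T\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply Lemma \ref{lem:dict}(b) at each matrix level.

(b) By (E1), $\beta(b,Ta)=\ip{S\ii(a)}{\ii(b^*)}$ and $\beta(a,Tb)=\ip{\ii(a)}{S\ii(b^*)}$.

(c) Let $\zeta=\ii(a)$ be a unit vector, with $a\in\cM$. Then $\|S^m\zeta\|^2=\ip{S^{2m}\zeta}{\zeta}\le\|S^{2m}\zeta\|$ for all $m$. For $m=2^n$ this gives
\[
\|S\zeta\|^{2m}\le\|S^m\zeta\|^2=\beta(a^*,T^{2m}a)\le\|\beta(a^*,\cdot)\|\,\|a\|\,\|T\|^{2m}.
\]
Take $2m$-th roots and let $n\to\infty$.
\end{proof}

We turn to the converse of (a). The last step of the proof follows an idea from Haagerup's study of the pairing $\beta$ in \cite{Haa}.

\begin{prop}\label{prop:lift}
Every selfadjoint Markov operator $S$ implements a normal positive contraction $T$ on $\sM$ with $\varphi\circ T\le\varphi$. If $S$ is completely Markov, then $T$ is completely positive.
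\end{prop}

\begin{proof}
\emph{Step 1: a map on $\cM$.} By Lemma \ref{lem:dict}(b), (E1) and ultraweak compactness, each $\xi\in I$ admits a positive contraction $y\in\sM$ with $\ip{\xi}{\ii(b^*)}=\beta(b,y)$ for all $b\in\cM$. This identity determines $y$. Taking $\xi=S\ii(a)$ we obtain a linear map $T_0\colon\cM\to\sM$, sending $\cM_{[0,1]}$ into $\sM_{[0,1]}$, such that
\begin{equation}\label{eq:T0}
\beta(b,T_0a)=\ip{S\ii(a)}{\ii(b^*)}\qquad(a,b\in\cM).
\end{equation}
For positive $a,b$ this number is real. As $S$ is symmetric, $\beta(b,T_0a)=\beta(a,T_0b)$ for such $a,b$, and by linearity for all $a,b\in\cM$.

\emph{Step 2: $T_0$ decreases the weight.} Put $g_j:=\sigma_{i/2}(e_j)$, so that $J\Lambda(e_j)=\Lambda(g_j^*)$. By \eqref{eq:beta}, $\beta(e_j^*e_j,y)=\varphi(g_jyg_j^*)$ for $y\in\sM_+$, and $g_jyg_j^*\to y$ ultraweakly. So for $a\in\cM_+$ the lower semicontinuity of $\varphi$ gives
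\[
\varphi(T_0a)\le\liminf_j\beta(e_j^*e_j,T_0a)=\liminf_j\beta(a,T_0(e_j^*e_j))\le\beta(a,\one)=\varphi(a).
\]
Thus $T_0(\cM)\subseteq\cM$, and then $\ii(T_0a)=S\ii(a)$ by \eqref{eq:T0} and (E1).

\emph{Step 3: extension to $\sM$.} Let $x\in\sM_+$. The assignment $(J\Lambda(c),J\Lambda(d))\mapsto\beta(T_0(c^*d),x)$ is a positive sesquilinear form on $J\Lambda(\cN)$. By Step 2,
\[
\beta(T_0(c^*c),x)\le\|x\|\,\varphi(c^*c)=\|x\|\,\|J\Lambda(c)\|^2 .
\]
So the form is given by an operator $Tx$ with $0\le Tx\le\|x\|\one$. The form is unchanged when $c,d$ are replaced by $uc,ud$ for a unitary $u\in\sM$. Hence $Tx$ commutes with $JuJ$, that is, $Tx\in\sM$. Extending linearly, we get a positive contraction $T$ on $\sM$ with
\[
\beta(a,Tx)=\beta(T_0a,x)\qquad(a\in\cM,\ x\in\sM).
\]
It is normal because the functionals $\beta(a,\cdot)$ are dense in $\sM_*$. It extends $T_0$ because $\beta(T_0a,b)=\beta(b,T_0a)=\beta(a,T_0b)$ for $a,b\in\cM$. This proves the first assertion.

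If $\one\ot S$ is Markov, then it implements a normal positive map on $M_n\ot\sM$. It also implements $\id\ot T$, so $\id\ot T$ is positive.
\end{proof}

\begin{rem}\label{rem:GL}
In the converse half of \cite[Theorem 4.7]{GL}, $S$ is only assumed to be a symmetric operator with domain $\ii(\cM^{(2)})$ that preserves $I$. Neither Steps 1--3 nor the proof of Lemma \ref{lem:impl}(c) use boundedness of $S$. So the restriction of $S$ to $\ii(\cM)$ extends to a selfadjoint contraction implementing $T$, and this contraction contains the symmetric operator $S$. The theorem therefore holds without the hypotheses added in \cite[Propositions A.4 and A.9]{SV}.
\end{rem}

Forms enter only through the following criterion of Ouhabaz \cite{Ouh}, whose proof we recall.

\begin{lem}\label{lem:ouhabaz}
Let $A$ be a positive selfadjoint operator on a Hilbert space, with form $Q=\|A^{1/2}\cdot\|^2$. Let $P$ be the nearest-point projection onto a non-empty closed convex set $C$. Then $e^{-tA}C\subseteq C$ for all $t\ge0$ if and only if $Q\circ P\le Q$.
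\end{lem}

\begin{proof}
Suppose that $C$ is invariant, fix a vector $\zeta$ and put $B:=\one-e^{-tA}\ge0$. Since $e^{-tA}P\zeta\in C$, we have $\Ree\ip{BP\zeta}{\zeta-P\zeta}\ge0$. Expanding gives $\ip{B\zeta}\zeta\ge\ip{BP\zeta}{P\zeta}$. Divide by $t$ and let $t\to0^+$.

Conversely, let $Q\circ P\le Q$, $\zeta\in C$ and $s>0$. The vector $(\one+sA)^{-1}\zeta$ is the unique minimiser of $\eta\mapsto sQ(\eta)+\|\eta-\zeta\|^2$. Replacing $\eta$ by $P\eta$ does not increase this function, so the minimiser lies in $C$. Hence so does $e^{-tA}\zeta=\lim_n(\one+tA/n)^{-n}\zeta$.
\end{proof}

\subsection{Locally compact quantum groups}

From now on $\G$ is a locally compact quantum group with co-product $\Delta$ and left Haar weight $\varphi$. We write $\sM:=L^\infty(\G)$, $H:=L^2(\G)$, $\hM:=L^\infty(\hat\G)\subseteq B(H)$ and $\sA:=\mathrm C_0^{\mathrm u}(\G)$. The co-unit and the unitary antipode of $\sA$ are $\epsilon$ and $\Ru$. Convolution in $\sA^*$ and in $\hM_*$ is denoted by $\star$. Facts (Q1)--(Q4) below are from \cite{KV1,KV2}, and (Q5), (Q6) are from \cite{Kus} and \cite[Theorem 1.6]{Wor}.

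\begin{itemize}
\item[(Q1)] The multiplicative unitary $W\in\sM\vot\hM$ satisfies $(\Delta\ot\id)(W)=W_{13}W_{23}$ and $(\id\ot\hat\Delta)(W)=W_{13}W_{12}$. The slices $(\id\ot\om)(W)$, $\om\in\hM_*$, are ultraweakly dense in $\sM$.
\item[(Q2)] If $z\in\sM$ and $\Delta(z)=z\ot\one$, then $z$ is a scalar. Moreover $\varphi((\om\ot\id)\Delta(x))=\om(\one)\varphi(x)$ for all $\om\in\sM_*^+$ and all $x\in\sM_+$, of finite weight or not.
\item[(Q3)] Put $\lambda(\om):=(\om\ot\id)(W)$. Let $\cI$ be the set of $\om\in\sM_*$ for which there is $\xi(\om)\in H$ with $\om(x^*)=\ip{\xi(\om)}{\Lambda(x)}$ for all $x\in\cN$. Then $\cI$ is dense in $\sM_*$ and $\xi(\cI)$ is dense in $H$. The GNS map of the dual Haar weight satisfies $\hat\Lambda(\lambda(\om))=\xi(\om)$ for $\om\in\cI$.
\item[(Q4)] The scaling group of $\hat\G$ is given by $\hat\tau_t(y)=\nabla^{it}y\nabla^{-it}$, $y\in\hM$, and $\hat\Delta\circ\hat\tau_t=(\hat\tau_t\ot\hat\tau_t)\circ\hat\Delta$.
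\item[(Q5)] The semi-universal version $\Ww$ of $W$ is a unitary multiplier of $\sA\ot\mathcal K(H)$ with second leg in $\hM$. The slices $(\id\ot\om)(\Ww)$, $\om\in\hM_*$, form a dense subspace of $\sA$. We have $(\id\ot\hat\Delta)(\Ww)=\Ww_{13}\Ww_{12}$, or equivalently $\Ww_{12}^*W_{23}\Ww_{12}=\Ww_{13}W_{23}$. Every unitary $U\in B(E)\vot\hM$ with $(\id\ot\hat\Delta)(U)=U_{13}U_{12}$ equals $(\Phi\ot\id)(\Ww)$ for a representation $\Phi$ of $\sA$ on the Hilbert space $E$.
\item[(Q6)] For $\nu\in\sA^*$ put $b_\nu:=(\nu\ot\id)(\Ww)$ and $a_\nu:=(\nu\ot\id)(\Ww^*)$. Then $\nu\mapsto b_\nu$ is an injective unital homomorphism. The antipode $\hat{\mathtt R}\circ\hat\tau_{-i/2}$ of $\hat\G$ maps $a_\nu$ to $b_\nu$, and $\hat{\mathtt R}(b_\nu)=b_{\nu\circ\Ru}$. Thus
\begin{equation}\label{eq:antipode}
\hat\tau_{-i/2}(a_\nu)=b_{\nu\circ\Ru}.
\end{equation}
\end{itemize}

\section{Convolution operators}\label{sec:conv}

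In this section we prove the analogue of Theorem \ref{thm:intro} for a single operator. We work first on $\sM$ and then on $H$, and we finish with the estimate that controls norm continuity.

\subsection{Covariant maps}

The \emph{right convolution operator} of $\nu\in\sA^*$, that is, the adjoint of the map $\om\mapsto\nu\star\om$ on $\sM_*$, is given by
\[
R_\nu(x)=(\nu\ot\id)(\Ww^*(\one\ot x)\Ww)\qquad(x\in\sM).
\]
It is normal and completely bounded, with $\|R_\nu\|\le\|\nu\|$. If $\nu\ge0$, it is completely positive and $R_\nu(\one)=\|\nu\|\one$. By (Q5),
\begin{equation}\label{eq:RW}
(R_\nu\ot\id)(W)=(\one\ot b_\nu)W .
\end{equation}

Call a normal completely bounded map $T$ on $\sM$ \emph{covariant} if $\Delta\circ T=(T\ot\id)\circ\Delta$. If $(T\ot\id)(W)=(\one\ot b)W$ for some $b\in\hM$, then (Q1) shows that $T$ is covariant and that $T$ and $b$ determine each other. So each $R_\nu$ is covariant, and $\nu\mapsto R_\nu$ is an injective unital anti-homomorphism.

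\begin{prop}[Daws \cite{Daws}]\label{prop:daws}
Every covariant normal completely positive map $T$ on $\sM$ equals $R_\mu$ for some $\mu\in\sA^*_+$.
\end{prop}

\begin{proof}
Let $T=v^*\pi(\cdot)v$ be the minimal Stinespring dilation, where $\pi$ is a normal unital representation of $\sM$ on a Hilbert space $K$ and $v\colon H\to K$. Put
\[
W^\pi:=(\pi\ot\id)(W),\qquad Y:=W^\pi(v\ot\one)W^*,\qquad y_\om:=(\id\ot\om)(Y)\in B(H,K)\quad(\om\in\hM_*).
\]

\emph{Step 1: the operators $y_\om^*y_{\om'}$ and $v^*y_\om$ are scalars.} The first kind are slices of
\[
Z:=Y_{12}^*Y_{13}=W_{12}Z_0W_{13}^*,\qquad\text{where }Z_0:=(T\ot\id\ot\id)(W_{12}^*W_{13}).
\]
Apply $\Delta$ to the first leg and label the new leg $1'$. By covariance and (Q1),
\[
(\Delta\ot\id\ot\id)(Z_0)=(T\ot\id\ot\id\ot\id)(W_{1'2}^*W_{12}^*W_{13}W_{1'3})=W_{1'2}^*(Z_0)_{123}W_{1'3}.
\]
Therefore
\[
(\Delta\ot\id\ot\id)(Z)=W_{12}W_{1'2}\cdot W_{1'2}^*(Z_0)_{123}W_{1'3}\cdot W_{1'3}^*W_{13}^*=Z_{123}.
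\]
So $z:=y_\om^*y_{\om'}\in\sM$ satisfies $\Delta(z)=z\ot\one$, and it is a scalar by (Q2). The same computation without leg $2$ applies to $(v^*\ot\one)Y=(T\ot\id)(W)W^*$, whose slices are the operators $v^*y_\om$.

\emph{Step 2: splitting $K$.} By Step 1, the norm closure $E$ of $\{y_\om:\om\in\hM_*\}$ is a Hilbert space with inner product given by $\ip{y'}{y}\one=y^*y'$. The map $y\ot\zeta\mapsto y\zeta$ extends to an isometry $E\ot H\to K$. Let $p$ be the projection onto the orthogonal complement of its range. Then $(p\ot\one)Y=0$, so $(p\ot\one)W^\pi(v\ot\one)=0$. By (Q1), $p\pi(\sM)v=0$, and minimality gives $p=0$.

We may therefore identify $K$ with $E\ot H$, each $y\in E$ acting as $\zeta\mapsto y\ot\zeta$. By Step 1 and the Riesz theorem there is $\xi\in E$ with $v^*y=\ip y\xi\one$ for all $y\in E$. This means that $v\zeta=\xi\ot\zeta$.

\emph{Step 3: the representation.} Consider the unitary $X:=W^\pi W_{23}^*$ on $E\ot H\ot H$. By (Q1), $(\id\ot\hat\Delta)(Y)=W^\pi_{13}Y_{12}W_{13}^*$, where the legs refer to the three tensor factors of $K\ot H\ot H$ and $H\ot H\ot H$. Apply $\id\ot\om\ot\om'$ and use $(y_\om\ot\one)W^*=W_{23}^*(y_\om\ot\one)$ to get
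\[
y_{\om\star\om'}=(\id\ot\om')\bigl(W^\pi(y_\om\ot\one)W^*\bigr)=(\id\ot\id\ot\om')(X)\,y_\om .
\]
Thus $(\id\ot\id\ot\om')(X)=\theta(\om')\ot\one$, where $\theta(\om')\in B(E)$ sends $y_\om$ to $y_{\om\star\om'}$. It follows that $X=U_{13}$ for a unitary $U\in B(E)\vot\hM$ with slices $\theta(\om')$. Since $\theta(\om\star\om')=\theta(\om')\theta(\om)$, we have $(\id\ot\hat\Delta)(U)=U_{13}U_{12}$.

By (Q5), $U=(\Phi\ot\id)(\Ww)$ for a representation $\Phi$ of $\sA$. For $\mu:=\om_\xi\circ\Phi$ we obtain
\[
(T\ot\id)(W)=(v^*\ot\one)U_{13}W_{23}(v\ot\one)=(\one\ot b_\mu)W ,
\]
so $T=R_\mu$ by \eqref{eq:RW}.
\end{proof}

\subsection{Implementations on $L^2(\G)$}

Let $T$ be a normal completely positive contraction on $\sM$ with $\varphi\circ T\le\varphi$. By the Kadison--Schwarz inequality, the map $\Lambda(x)\mapsto\Lambda(Tx)$, $x\in\cN$, extends to a contraction $\widetilde T$ on $H$. This is the \emph{GNS-implementation} of $T$. The next lemma may be compared with \cite[Theorem 2.6]{DFSW} and \cite[Proposition 2.12]{SV}.

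\begin{lem}\label{lem:gns}
For such a map $T$ and for $b\in\hM$, we have $\widetilde T=b^*$ if and only if $(T\ot\id)(W)=(\one\ot b)W$.
\end{lem}

\begin{proof}
For $\om\in\cI$ and $x\in\cN$ we have $\om(T(x^*))=\ip{\xi(\om)}{\widetilde T\Lambda(x)}$. So $\om\circ T\in\cI$ and $\xi(\om\circ T)=\widetilde T^*\xi(\om)$. Consequently
\[
\hat\Lambda\bigl(\lambda(\om\circ T)-b\lambda(\om)\bigr)=(\widetilde T^*-b)\,\xi(\om).
\]
As $\hat\Lambda$ is injective, the density statements in (Q3) give the claim.
\end{proof}

In view of \eqref{eq:antipode} we may define
\[
S_\nu:=\hat\tau_{-i/4}(a_\nu)\in\hM\qquad(\nu\in\sA^*).
\]
The three lines theorem gives $\|S_\nu\|\le\max(\|a_\nu\|,\|b_{\nu\circ\Ru}\|)\le\|\nu\|$. This formula for the KMS-implementation is due to Skalski and Viselter \cite[Lemma 2.14]{SV}, and the map $\rho$ below is their twisted Fourier transform \cite[Section 2]{SV2}.

\begin{prop}\label{prop:S}
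\mbox{}
\begin{enumerate}
\item $S_\nu$ implements $R_\nu$. In particular $\nu\mapsto S_\nu$ is an injective unital anti-homomorphism.
\item If $\nu$ is hermitian, then $S_\nu^*=S_{\nu\circ\Ru}$.
\item There is a contractive homomorphism $\rho\colon\hM_*\to\sA$ with dense range such that $\nu(\rho(\om))=\om(S_\nu)$ for all $\nu\in\sA^*$ and $\om\in\hM_*$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By linearity we may assume that $\nu$ is a state. For a normal state $\om$ of $\sM$ and $x\in\sM_+$, covariance gives $(\om\ot\id)\Delta(R_\nu x)=((\om\circ R_\nu)\ot\id)\Delta(x)$. Applying $\varphi$ and using (Q2) yields $\varphi\circ R_\nu=\varphi$, as in \cite[Lemma 3.4]{KNR}. So $R_\nu(\cM)\subseteq\cM$, and $\widetilde R_\nu=b_\nu^*=a_\nu$ by \eqref{eq:RW} and Lemma \ref{lem:gns}. By (Q4) and \eqref{eq:analytic}, $S_\nu\nabla^{1/4}\subseteq\nabla^{1/4}a_\nu$. For $x\in\cM$, Lemma \ref{lem:dict}(a) now gives
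\[
S_\nu\ii(x)=\nabla^{1/4}a_\nu\Lambda(x)=\nabla^{1/4}\Lambda(R_\nu x)=\ii(R_\nu x).
\]

(b) Here \eqref{eq:antipode} reads $\hat\tau_{-i/2}(a_\nu)=a_{\nu\circ\Ru}^*$. Hence $S_\nu=\hat\tau_{i/4}(a_{\nu\circ\Ru}^*)=S_{\nu\circ\Ru}^*$.

(c) The functionals $\om\in\hM_*$ for which $t\mapsto\om\circ\hat\tau_t$ has an entire extension $z\mapsto\om_z$ are norm dense. By (Q4) they form a subalgebra, on which $\om\mapsto\om_z$ is multiplicative. For such $\om$ put $\rho(\om):=(\id\ot\om_{-i/4})(\Ww^*)\in\sA$. This map is multiplicative because $(\id\ot\hat\Delta)(\Ww^*)=\Ww_{12}^*\Ww_{13}^*$. Also $\nu(\rho(\om))=\om_{-i/4}(a_\nu)=\om(S_\nu)$ for all $\nu$. So $\rho$ is contractive and extends to $\hM_*$. Its range is dense because $\nu\mapsto S_\nu$ is injective.
\end{proof}

\begin{thm}\label{thm:single}
Let $\mathcal P$ be the set of $\Ru$-invariant contractive positive functionals on $\sA$.
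\begin{enumerate}
\item The map $\mu\mapsto R_\mu$ is a bijection of $\mathcal P$ onto the set of covariant, KMS-symmetric, normal completely positive contractions on $\sM$.
\item The map $\mu\mapsto S_\mu$ is a bijection of $\mathcal P$ onto the set of selfadjoint completely Markov operators in $\hM$.
\end{enumerate}
\end{thm}

\begin{proof}
Both maps are injective. For $\mu\in\sA^*_+$ we have $\|R_\mu\|=\|\mu\|$. By Lemma \ref{lem:impl}(b) and Proposition \ref{prop:S},
\[
R_\mu\text{ is KMS-symmetric}\iff S_\mu=S_\mu^*\iff\mu=\mu\circ\Ru .
\]
Together with Proposition \ref{prop:daws} this proves (a). Together with Lemma \ref{lem:impl}(a) it shows that the map in (b) takes values in the stated set.

Now let $S\in\hM$ be selfadjoint and completely Markov. By Proposition \ref{prop:lift}, it implements a normal completely positive contraction $T$ with $\varphi\circ T\le\varphi$, and $T$ is KMS-symmetric by Lemma \ref{lem:impl}(b). By Lemma \ref{lem:dict}(a), $S\nabla^{1/4}=\nabla^{1/4}\widetilde T$ on $\Lambda(\cM)$. This space is a core for $\nabla^{1/4}$, so
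\[
S\nabla^{1/4}\subseteq\nabla^{1/4}\widetilde T .
\]
Since $S\in\hM$ and $\nabla^{it}$ normalises $\hM$, the remark after \eqref{eq:analytic} gives $\widetilde T\in\hM$. By Lemma \ref{lem:gns}, $(T\ot\id)(W)=(\one\ot\widetilde T^*)W$, so $T$ is covariant. By (a), $T=R_\mu$ with $\mu\in\mathcal P$, and hence $S=S_\mu$.
\end{proof}

\subsection{The distance to the co-unit}

The next proof uses the Alaoglu--Birkhoff argument with a vector of least norm \cite{AB}. It was applied in this context in \cite[Theorem 6.1]{DSV} and \cite[Proposition 2.18]{SV}.

\begin{prop}\label{prop:norm}
For every contractive positive $\mu\in\sA^*$,
\[
\|\one-S_\mu\|\le\|\epsilon-\mu\|\le2\|\one-S_\mu\|\qquad\text{and}\qquad
\|\id-R_\mu\|\le\|\epsilon-\mu\|\le4\|\id-R_\mu\| .
\]
\end{prop}

\begin{proof}
Put $\nu:=\epsilon-\mu$. We already know that $\|S_\nu\|\le\|\nu\|$ and $\|R_\nu\|\le\|\nu\|$.

Let $\pi$ be the GNS representation of $\mu$, with cyclic vector $\xi$. Let $C$ be the closure of the convex set $\{\pi(\rho(\om))\xi:\om\text{ a normal state of }\hM\}$, and let $\eta$ be its vector of least norm. For each normal state $\om$ the contraction $\pi(\rho(\om))$ preserves $C$, so it fixes $\eta$. Since $\epsilon(\rho(\om))=\om(\one)$ and $\rho$ has dense range, $\pi(x)\eta=\epsilon(x)\eta$ for all $x\in\sA$. It follows that $\ip\zeta\eta=\ip\xi\eta$ for all $\zeta\in C$. Taking $\zeta=\eta$ shows that $\xi-\eta\perp\eta$. Hence $\mu=\|\eta\|^2\epsilon+\om_{\xi-\eta}\circ\pi$, and so
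\[
\|\nu\|\le(1-\|\eta\|^2)+\|\xi-\eta\|^2\le2(1-\|\eta\|^2).
\]
On the other hand, $\Ree\ip{\pi(\rho(\om))\xi}\xi=\Ree\om(S_\mu)\ge1-\|S_\nu\|$ for every normal state $\om$. Thus $\|\eta\|^2=\Ree\ip\eta\xi\ge1-\|S_\nu\|$. This proves that $\|\nu\|\le2\|S_\nu\|$.

Finally, by Proposition \ref{prop:S} the selfadjoint operator $S_\nu^*S_\nu$ implements $R_{\nu\circ\Ru}R_\nu$. Lemma \ref{lem:impl}(c) gives $\|\nu\|^2\le4\|S_\nu^*S_\nu\|\le4\|\nu\|\,\|R_\nu\|$.
\end{proof}

\begin{rem}\label{rem:question}
In particular, if $(\mu_i)$ is a net of states and $\|R_{\mu_i}-\id\|\to0$, then $\|\mu_i-\epsilon\|\to0$. This answers \cite[Question 2.20]{SV}.
\end{rem}

\section{Convolution semigroups}\label{sec:semi}

A \emph{convolution semigroup} is a family $(\mu_t)_{t\ge0}$ in $\sA^*_+$ with $\mu_0=\epsilon$ and $\mu_s\star\mu_t=\mu_{s+t}$. It is \emph{$w^*$-continuous} if $\mu_t\to\epsilon$ pointwise as $t\to0^+$. A \emph{$C_0^*$-semigroup} on $\sM$ is the adjoint of a $C_0$-semigroup on $\sM_*$. Recall that an operator semigroup on a Banach space is a $C_0$-semigroup as soon as it is weakly continuous at $0^+$ \cite[Proposition 1.23]{Dav}. We can now prove the precise form of Theorem \ref{thm:intro}.

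\begin{thm}\label{thm:main}
The classes \textup{(a)--(d)} of Theorem \ref{thm:intro} correspond bijectively via
\[
T_t=R_{\mu_t},\qquad S_t=S_{\mu_t}=e^{-tA},\qquad Q=\|A^{1/2}\cdot\|^2 ,
\]
and $S_t$ is the KMS-implementation of $T_t$. If one of the semigroups $(\mu_t)$, $(T_t)$, $(S_t)$ is norm continuous, then all three are, and this happens exactly when $Q$ is bounded.

The same holds for the left convolution operators, with the right Haar weight in place of $\varphi$, the relation $\Delta\circ T_t=(\id\ot T_t)\circ\Delta$ in \textup{(b)}, and $L^\infty(\hat\G)$ and $L^\infty(\hat\G)'$ interchanged.
\end{thm}

\begin{proof}
The maps $\mu\mapsto R_\mu$ and $\mu\mapsto S_\mu$ are injective unital anti-homomorphisms. So Theorem \ref{thm:single} gives the correspondences between (a), (b) and (c) once we show that the three continuity conditions agree. Let $(\mu_t)$ be a convolution semigroup in $\mathcal P$ and put $T_t:=R_{\mu_t}$, $S_t:=S_{\mu_t}$. All limits are taken as $t\to0^+$.

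Suppose that $\mu_t\to\epsilon$ pointwise on $\sA$. Choose a positive contraction $e\in\sA$ with $\epsilon(e)=1$. For every multiplier $m$ of $\sA$,
\[
|\mu_t(m)-\mu_t(me)|\le\|m\|\,(1-\mu_t(e))^{1/2}\longrightarrow0,
\]
so $\mu_t(m)\to\epsilon(m)$. Taking $m=(\id\ot\om)(\Ww^*(\one\ot x)\Ww)$, with $x\in\sM$ and $\om\in B(H)_*$, gives $\om(T_tx)\to\om(x)$. So $(T_t)$ is a $C_0^*$-semigroup.

If $(T_t)$ is a $C_0^*$-semigroup, then $\ip{S_t\ii(a)}{\ii(b^*)}=\beta(b,T_ta)\to\ip{\ii(a)}{\ii(b^*)}$ for $a,b\in\cM$. As the $S_t$ are contractions, they form a $C_0$-semigroup.

If $(S_t)$ is a $C_0$-semigroup, then $\mu_t(\rho(\om))=\om(S_t)\to\om(\one)=\epsilon(\rho(\om))$ for $\om\in\hM_*$. Since $\rho$ has dense range, $\mu_t\to\epsilon$ pointwise.

We turn to (d). The semigroups in (c) consist of contractions, by Theorem \ref{thm:single}. The formulas $S_t=e^{-tA}$ and $Q=\|A^{1/2}\cdot\|^2$ give the usual bijection between $C_0$-semigroups of selfadjoint contractions and closed densely defined forms. Under it, $(\one\ot S_t)$ corresponds to $Q^{(n)}$. By Lemma \ref{lem:ouhabaz}, all $S_t$ are completely Markov if and only if $Q$ is completely Dirichlet. A unitary preserves $Q$ if and only if it commutes with all $S_t$. So $Q$ is invariant under the unitaries of $\hM'$ if and only if all $S_t$ lie in $\hM$.

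The three kinds of norm continuity are equivalent by Proposition \ref{prop:norm}. Moreover, $(e^{-tA})$ is norm continuous exactly when $A$, or equivalently $Q$, is bounded.

For the last assertion apply what has been proved to the opposite quantum group $\G^{\mathrm{op}}$. It has the same universal C$^*$-algebra and unitary antipode as $\G$. Its right convolution operators and left Haar weight are the left convolution operators and right Haar weight of $\G$, and its dual von Neumann algebra is $\hM'$ \cite[Section 4]{KV2}.
\end{proof}

\begin{rem}\label{rem:states}
For a semigroup in class (a), the function $t\mapsto\|\mu_t\|=\mu_t(\one)$ is multiplicative and tends to $1$ at $0^+$. So it equals $e^{-ct}$ for some $c\ge0$. The states $e^{ct}\mu_t$ again form a semigroup in class (a), and it corresponds to the unital maps $e^{ct}T_t$, the operators $e^{ct}S_t$ and the form $Q-c\|\cdot\|^2$. Thus semigroups of states correspond bijectively to the unital semigroups in (b), and to the objects in (c) and (d) modulo this normalisation. This is \cite[Theorem 0.1]{SV}, with the normalisation as corrected in \cite[Section 1]{SV2}.
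\end{rem}

\end{document}
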